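\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newcommand{\bi}{\bfseries\itshape}
\newcommand{\R}{{\mathbf R}}
\newcommand{\e}{\varepsilon}
\newcommand{\cd}{,\dots,}
\newcommand{\fp}[1]{\boldsymbol{\{}#1\boldsymbol{\}}}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title[Extremal Almost Convex Functions]{Short Proofs for Extremal Almost
Convex Functions.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S$ be a set of finite probability vectors, at least one of which
has all entries less than $1$. A function is {\bi $S$-almost convex\/}
if it satisfies Jensen's inequality, for weights in $S$, up to an
additive error of $1$. Dilworth, Howard and Roberts constructed the
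largest bounded $S$-almost convex function $E_S$ that vanishes on the
vertices of the $n$-dimensional simplex, and they computed $E_S$ and its
supremum $\kappa_S(n)$ for $S=\{(1/B\cd 1/B)\}$. Short, self-contained
proofs of these results are given. The series for $E_S$ comes from
iterating one inequality. The constant $\kappa_S(n)$ comes from bounding
the series term by term and writing down a point where all of the bounds
are attained.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction.}

Let $C$ be an open convex subset of $\R^n$. Hyers and Ulam~\cite{HU}
proved that a function on $C$ which satisfies the convexity inequality
up to a fixed error is within a bounded distance of a convex function.
Dilworth, Howard and Roberts~\cite{DHR} found the best constants in a
family of such theorems, in which only certain convex combinations are
tested. Write
$$
\Delta_m=\{(t_0\cd t_m)\in[0,\infty)^{m+1}: t_0+\cdots+t_m=1\}.
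$$
Throughout, $n\ge1$, the vertices of $\Delta_n$ are $e_0\cd e_n$, and
$S$ is a subset of $\bigcup_{m\ge1}\Delta_m$ containing a point other
than a vertex.

\begin{defn}
A real function $h$ on a convex set is {\bi $S$-almost convex\/} if
$$
h(t_0y_0+\cdots+t_my_m)\le 1+t_0h(y_0)+\cdots+t_mh(y_m)
$$
whenever $(t_0\cd t_m)\in S$ and $y_0\cd y_m$ lie in its domain. A
function $h\colon\Delta_n\to\R$ is {\bi admissible\/} if it is
$S$-almost convex, bounded above, and $h(e_k)\le0$ for all $k$.\qed
\end{defn}

In~\cite{DHR} a function $E_S$ is defined by an infimum over weighted
trees and shown to be the largest bounded admissible function
(Theorem~1.22 there). The best stability constant is
$\kappa_S(n)=\sup_{\Delta_n}E_S$. The main theorem of that paper
(Theorem~3.1 there) treats $S=\{(1/B\cd1/B)\}\subset\Delta_{B-1}$. With
$\fp{s}=s-\lfloor s\rfloor$ and $\ell=\lfloor\log_Bn\rfloor$, it says
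that
$$
E_S(x)=\sum_{k=0}^n\sum_{j=0}^\infty\frac{\fp{B^jx_k}}{B^j},
\qquad
\kappa_S(n)=\ell+1+\frac{n}{(B-1)B^\ell}.
$$
The proof in~\cite{DHR} uses weak$^*$ compactness of a set of measures
to show that the infimum is attained, an exchange argument on base $B$
digits to evaluate it, and five lemmas on the digits of a maximizing
sequence to find $\kappa_S(n)$.

We reprove both theorems without these steps. The formulas are proved in
Section~\ref{sec:bary}, directly from the defining inequality and with
no trees, measures or compactness. The idea is to extend an admissible
function from points of $\Delta_n$ to sums of such points, where taking
fractional parts and multiplying by $B$ both make sense.
Section~\ref{sec:general} proves the theorem for general $S$, by a
one-step recursion and a maximum principle. It is needed in
Section~\ref{sec:bary} only to identify the largest admissible function
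with the function defined by trees. The proofs give slightly more than
the statements in~\cite{DHR}: admissible functions need not be bounded
below, the general bound on $\kappa_S(n)$ is logarithmic rather than
linear in $n$, and for the barycenter the supremum is attained.

The case $B=2$, including attainment, is in the earlier
paper~\cite{DHR1}, and the case $S=\Delta_m$ is in~\cite{DHR2}. The
recursion~\eqref{rec} is the mean value equation
of~\cite[\S2.2]{DHR1} and~\cite[\S2.1]{DHR}. Our proof of its maximum
principle uses the familiar device of passing to a strict subsolution.
There is also closely related work on random number generation. The
number $E_S(x)$ is the least expected number of rolls of dice from $S$
needed to simulate the distribution $x$. For a fair coin this was
computed by Knuth and Yao~\cite{KY} (see~\cite[\S2.1]{Lum} for the form
with fractional parts), and the iteration in \S\ref{sec:formula} mirrors
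the levels of their optimal tree. To the author's recollection
\cite{KY} also contains, for $B=2$, the subadditivity and the worst-case
bound used below, and no novelty is claimed for these. The tree used to
prove~\eqref{bound} is the interval algorithm of Han and
Hoshi~\cite{HH}; a similar splitting occurs in~\cite[\S2.1]{DHR1}. No
result from any of these papers is assumed.

\section{The extremal function for general $S$.}\label{sec:general}

\begin{defn}\label{def:tree}
An {\bi $S$-tree\/} is a rooted tree, finite or infinite, with weighted
nodes. The root has weight $1$. Each node is either a {\bi leaf\/},
labeled by one of $0\cd n$, or is {\bi split\/} by some
$(t_0\cd t_m)\in S$. A split node of weight $w$ has $m+1$ children, of
weights $t_0w\cd t_mw$. The {\bi rank\/} of a node is its distance from
the root. The tree {\bi represents\/} $x\in\Delta_n$ if, for each $k$,
the leaves labeled $k$ have total weight $x_k$. Its {\bi cost\/} is the
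sum over the leaves of rank times weight. Let $E_S(x)$ be the infimum of
the costs of the $S$-trees representing $x$.\qed
\end{defn}

\begin{remark}
This is the function of~\cite[Definition~1.17]{DHR}. There all branches
are infinite, and one selects nodes, none below another, and sorts them
into $n+1$ classes of total weights $x_0\cd x_n$. Cutting off everything
below the selected nodes gives a tree as above. Conversely, any leaf can
be continued by splitting forever.\qed
\end{remark}

Let $p_j$ be the total weight of the split nodes of rank $j$. Splitting
preserves weight, so the leaves of rank at most $j$ have total weight
$1-p_j$. Thus the total weight of the leaves is at most $1$, and it
equals $1$ when $p_j\to0$. In that case $p_j$ is the weight of the
leaves of rank greater than $j$, and so the cost is $\sum_{j\ge0}p_j$.

\begin{thm}\label{general}
The function $E_S$ vanishes on the vertices of $\Delta_n$ and is the
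largest admissible function. If $t\in S$ and $\e=\max_it_i<1$, then
\begin{equation}\label{bound}
0\le E_S(x)\le\sum_{j=0}^\infty\min\{1,n\e^j\}
\quad\text{for all}\quad x\in\Delta_n.
\end{equation}
\end{thm}

\begin{proof}
A single leaf labeled $k$ represents $e_k$ at cost $0$, so $E_S(e_k)=0$.

To prove~\eqref{bound}, use $n$ cut points to divide $[0,1]$ into
consecutive closed intervals $J_0\cd J_n$ of lengths $x_0\cd x_n$. Build
a tree of closed intervals, weighted by length, with root $[0,1]$. An
interval contained in some $J_k$ becomes a leaf, labeled by one such
$k$. Any other interval is split into consecutive pieces in the
proportions $t$. A split interval has a cut point in its interior, and
the intervals of rank $j$ have disjoint interiors and lengths at most
$\e^j$. Hence $p_j\le\min\{1,n\e^j\}$, and the leaves have total weight
$1$. Those labeled $k$ lie in $J_k$ and have disjoint interiors, so
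their weight is at most $x_k$, and therefore exactly $x_k$. The tree
thus represents $x$, which gives~\eqref{bound}.

Next we claim that if $x$ is not a vertex, then
\begin{equation}\label{rec}
E_S(x)=\inf\Big\{1+\sum_it_iE_S(y_i):
t\in S,\ y_i\in\Delta_n,\ \sum_it_iy_i=x\Big\}.
\end{equation}
Let $T_i$ be trees representing $y_i$ at costs $c_i$, and hang them from
a new root split by $t$. The result represents $\sum t_iy_i$ at cost
$1+\sum t_ic_i$. Conversely, in a tree representing $x$ the root must be
split, so the tree is formed in this way from some $t\in S$ and some
$S$-trees $T_i$. Where $t_i=0$, replace $T_i$ by a single leaf; this
changes neither $x$ nor the cost. The total leaf weights $a_i\le1$ of
the $T_i$ satisfy $\sum t_ia_i=1$, so they all equal $1$, and each $T_i$
represents a point of $\Delta_n$. This proves~\eqref{rec}. It follows
that $E_S$ is admissible, since almost convexity is trivial when the
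combination $\sum t_iy_i$ is a vertex.

Finally let $h$ be admissible, fix $0<\theta<1$, and put
$\delta=\sup(\theta h-E_S)$, which is finite. If $x=\sum t_iy_i$ with
$t\in S$ and $y_i\in\Delta_n$, then
$$
\theta h(x)\le\theta+\sum_it_i\,\theta h(y_i)
\le\delta-(1-\theta)+\Big(1+\sum_it_iE_S(y_i)\Big).
$$
By~\eqref{rec}, $\theta h-E_S\le\delta-(1-\theta)$ away from the
vertices. At the vertices $\theta h-E_S\le0$. So
$\delta\le\max\{0,\delta-(1-\theta)\}$, which forces $\delta\le0$.
Letting $\theta\to1$ gives $h\le E_S$.
\end{proof}

\section{The formulas for $E_S$ and $\kappa_S(n)$ when $S$ is a
barycenter.}\label{sec:bary}

Fix an integer $B\ge2$ and let $S=\{(1/B\cd1/B)\}\subset\Delta_{B-1}$.
Put
$$
H_B(s)=\sum_{j=0}^\infty\frac{\fp{B^js}}{B^j}.
$$

\begin{thm}\label{main}
The largest admissible function on $\Delta_n$ is
$$
E(x)=H_B(x_0)+\cdots+H_B(x_n),
$$
so that $E_S=E$. It attains its supremum, which is
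$$
\kappa_S(n)=\lfloor\log_Bn\rfloor+1+
\frac{n}{(B-1)B^{\lfloor\log_Bn\rfloor}}.
$$
\end{thm}

For $v\in[0,\infty)^{n+1}$ let $|v|=v_0+\cdots+v_n$, and let $\fp{v}$ be
the vector of fractional parts. For $x\in\Delta_n$ put
$r_j=\fp{B^jx}$, so that
\begin{equation}\label{series}
E(x)=\sum_{j=0}^\infty\frac{|r_j|}{B^j}.
\end{equation}
The number $|r_j|=B^j-\sum_k\lfloor B^jx_k\rfloor$ is an integer. It is
at most $B^j$, and as a sum of $n+1$ fractional parts it is less than
$n+1$. Therefore
\begin{equation}\label{term}
|r_j|\le\min\{B^j,n\}.
\end{equation}

\subsection{The formula for $E_S$.}\label{sec:formula}

Clearly $E$ is bounded and vanishes on the vertices. The fractional part
is subadditive, hence so is $H_B$. Also
$H_B(s)=\fp{s}+H_B(Bs)/B$. So for $s_1\cd s_B\ge0$ with mean $s$,
$$
H_B(s)\le s+\frac1B\sum_{i=1}^BH_B(s_i).
$$
Apply this to each coordinate of $B$ points of $\Delta_n$ and add. The
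first terms on the right add up to $1$, so $E$ is admissible.

\begin{lemma}
Every admissible function $h$ satisfies $h\le E$.
\end{lemma}

\begin{proof}
The function $\max\{h,0\}$ is also admissible, so we may assume that
$0\le h\le M$ for some $M$. A vector $v\in[0,\infty)^{n+1}$ for which
$|v|$ is an integer is a sum of $|v|$ points of $\Delta_n$ (copies of
$v/|v|$, or the empty sum if $v=0$). For such $v$ define
$$
F(v)=\inf\Big\{\sum_{i=1}^{|v|}h(y_i):
y_i\in\Delta_n,\ \sum_{i=1}^{|v|}y_i=v\Big\}.
$$
Then $F=h$ on $\Delta_n$ and $0\le F(v)\le M|v|$. Moreover
\begin{equation}\label{two}
F(v)\le F(\fp{v})\qquad\text{and}\qquad F(v)\le|v|+\frac1BF(Bv).
\end{equation}
For the first inequality, append $\lfloor v_k\rfloor$ copies of each
vertex $e_k$ to a list of points with sum $\fp{v}$. The new list has sum
$v$, and $h$ vanishes at the appended points. For the second, take
$B|v|$ points $y_i$ with sum $Bv$ and divide them into $|v|$ groups of
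size $B$. The means of the groups have sum $v$, and by almost convexity
the values of $h$ at these means add up to at most
$|v|+\frac1B\sum h(y_i)$.

Now fix $x\in\Delta_n$. Since $\fp{Br_j}=r_{j+1}$, the
inequalities~\eqref{two} give
$$
F(r_j)\le|r_j|+\frac1BF(Br_j)\le|r_j|+\frac1BF(r_{j+1}).
$$
Iterating this, and using $F(r_N)\le Mn$, we get
$$
h(x)=F(x)\le F(r_0)\le\sum_{j=0}^{N-1}\frac{|r_j|}{B^j}+\frac{Mn}{B^N}.
$$
As $N\to\infty$ the right side tends to $E(x)$.
\end{proof}

Thus $E$ is the largest admissible function, and $E=E_S$ by
Theorem~\ref{general}.

\subsection{The value of $\kappa_S(n)$.}

Let $\ell=\lfloor\log_Bn\rfloor$, so that $B^\ell\le n<B^{\ell+1}$.
By~\eqref{series} and~\eqref{term},
\begin{equation}\label{kappa}
E(x)\le\sum_{j=0}^{\ell}1+\sum_{j=\ell+1}^\infty\frac{n}{B^j}
=\ell+1+\frac{n}{(B-1)B^\ell}.
\end{equation}
It remains to find a point where equality holds in~\eqref{term} for
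every $j$. Let
$$
z=\frac{(1,B\cd B^n)}{1+B+\cdots+B^n}\in\Delta_n.
$$
The coordinates of $z$ lie in $(0,1)$, and $B^{n+1}\equiv1$ modulo the
denominator. Hence $\fp{B^iz}$ is a cyclic permutation of $z$ for every
$i\ge0$. Since $n+1\le B^{\ell+1}+1\le B(n+1)$, there is a vector
$a\in\{1\cd B\}^{n+1}$ with $|a|=B^{\ell+1}+1$. Put
$$
x=\frac{a-z}{B^{\ell+1}}.
$$
Then $|x|=1$ and $0<x_k<B^{-\ell}$ for all $k$. For $j\le\ell$ this gives
$r_j=B^jx$, so $|r_j|=B^j$. For $j>\ell$ the vector $B^jx$ is congruent
to $-B^{j-\ell-1}z$ modulo integer vectors. So the coordinates of $r_j$
are $1-z_0\cd1-z_n$ in some order, and $|r_j|=n$. Equality therefore
holds in~\eqref{kappa} at $x$, and Theorem~\ref{main} is proved.\qed

\begin{remark}
For $B=n=2$, the choice $a=(1,2,2)$ gives $x=(3,6,5)/14$ and $E(x)=3$.
The right side of~\eqref{kappa} is the sum in~\eqref{bound} with
$\e=1/B$, so the general bound~\eqref{bound} is attained by barycenters
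in every dimension.\qed
\end{remark}

\end{document}
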